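\documentclass[reprint,superscriptaddress,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathrm{E}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Exact Noise Limit of Energy-time Entanglement Coexisting with Fiber Optical Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raman scattering limits the classical power that can share a fiber with entangled light. Energy-time entanglement from a central source has been distributed over 40 km together with 20 Gbps of C-band traffic, and later work has raised the tolerable power with better fibers and receivers. Here we derive the exact noise limit of this architecture in the thermal-loss model, for all sources and any number of modes. An arm with transmittance $\eta$ and $n$ noise photons per mode enters only through $r=n(1+n-\eta)/\eta$. We prove that events with at most $k$ photons at one receiver and $l$ at the other can carry entanglement, or yield a secret key, if and only if $r_A^k+r_B^l<1$. The largest region reported so far, $r_A+r_B<1$, is therefore final for twofold coincidences, and multiphoton energy-time entangled states go beyond it. With these states and ideal devices, the Franson visibility can approach unity and the BBM92 protocol yields key whenever neither arm is entanglement breaking. For equal arms, this doubles the classical power tolerated by the best Gaussian down-conversion source.
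\end{abstract}

\maketitle

Quantum networks are much cheaper to build if they can use fibers that already carry data. Wavelength multiplexing has allowed quantum key distribution (QKD) to do so since the experiment of Townsend~\cite{townsend}. Filters remove the classical carriers, but the photons that these carriers scatter into the quantum channel by the Raman effect remain~\cite{eraerds}. Their number grows in proportion to the classical power. A basic design question is thus how much classical power a link can carry before no source can deliver entanglement through it.

Fan \textit{et al.}~\cite{fan} placed a source of energy-time entangled pairs between two 20-km fibers carrying bidirectional C-band light. At the power needed for 20 Gbps, they reported a Franson visibility~\cite{franson} of 82.01\% and a BBM92~\cite{bbm} secret key rate of 245 bits per second. Higher classical powers have since been reached with O-band photons~\cite{talcott} and with hollow-core fiber~\cite{luo}, both of which reduce the noise itself. Hyperentanglement has improved the noise tolerance of a testbed by 4 dB~\cite{ribezzo}, and the exact error thresholds for processing qubit pairs are now known~\cite{sun,shi}. No processing helps, however, once the received state is separable~\cite{curty}. To describe where this happens, let an arm have transmittance $\eta$ and deliver $n$ noise photons per mode, and define
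\begin{equation}
x=\frac{n}{\eta},\qquad r=\frac{n(1+n-\eta)}{\eta}.
\end{equation}
Gaussian entanglement can survive two arms only for $x_A+x_B<1$~\cite{fz}. Non-Gaussian states do better~\cite{sabapathy,fz}. The largest reported region that we know of is that of Filippov and Termanova~\cite{ft}, which in our variables reads $r_A+r_B<1$. It is a sufficient condition, and at high loss it shrinks to the Gaussian one. A single arm, in contrast, is entanglement breaking (EB) only for $x\ge1$~\cite{holevo}, and parties at its two ends can distill key for every $x<1$~\cite{mele}. For a source between two equal arms, a factor of up to two in classical power lies between these conditions.

In this Letter, we close this gap and find how many photons are needed at each point within it. With at most $k$ photons at Alice and $l$ at Bob, entanglement and key can be distributed if and only if
\begin{equation}
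r_A^{\,k}+r_B^{\,l}<1.\label{eq:law}
\end{equation}
Necessity holds for every source and every number of modes. Sufficiency follows from explicit multiphoton energy-time entangled states, for which we also calculate the Franson visibility and the quantum bit error rate (QBER). The survival of entanglement at unlimited photon number could also be inferred by turning the distillation of Ref.~\cite{mele} into a postselected encoding, in the manner of Ref.~\cite{mhrw}. That argument gives neither the threshold at finite photon number nor its converse. Our results are analytical, and we report no experiment.

We consider the layout of Ref.~\cite{fan}, in which a quantum center sends light to Alice and Bob. We describe the Raman noise as thermal, equal in all modes of an arm, and independent between modes and between arms. Detector loss can be included in $\eta$ and $n$. The center emits independent blocks, each in an arbitrary state of finitely many modes. It is untrusted and takes no further part in the protocol. We assume $0<n<\eta\le1$ in both arms, since an arm with $n\ge\eta$ is EB. The identity $1-r=(1+n)(1-x)$ then gives $0<r\le x<1$. We say that an arm has \textit{budget} $k$ if its receiver keeps only blocks containing at most $k$ photons, or if the center launches at most $k$ photons per block into it. For integers $k,l\ge1$ we prove the following statements.

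(i) If the budgets are $k$ and $l$ and Eq.~\eqref{eq:law} fails, the state kept by Alice and Bob is separable for every source. It therefore yields no secret key.

(ii) If Eq.~\eqref{eq:law} holds, there is a source from which receivers keeping exactly $k$ and $l$ photons obtain an entangled qubit pair, and hence a positive key rate. There is also a source launching exactly $k$ and $l$ photons whose output is entangled.

(iii) For any $r_A,r_B<1$, sufficiently large budgets bring the visibility arbitrarily close to one, so that BBM92 yields key with one-way classical post-processing.

We first characterize the noise. An arm is equivalent to a pure loss of transmittance $\eta/g$ followed by a quantum-limited amplifier of gain $g=1+n$. Multiplying the Kraus operators of these two channels~\cite{ivan} gives, on $d$ modes,
\begin{equation}
\Phi_{p,q}=g^{-d}\,e^{q\,\cU}\,\cS\,e^{p\cD}.\label{eq:channel}
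\end{equation}
Here $\cD(X)=\sum_i \hat a_iX\hat a_i^\dagger$ removes a photon, $\cU(X)=\sum_i \hat a_i^\dagger X\hat a_i$ adds one, and $\cS(X)=s^{\hat\nu}Xs^{\hat\nu}$, where $\hat\nu$ is the total photon number. The parameters are
\begin{equation}
p=1-\frac{\eta}{g},\quad q=\frac{n}{g},\quad s=\frac{\sqrt\eta}{g},\quad \frac{pq}{s^2}=r.
\end{equation}
We write $\Phi$ for the physical channel, and keep the subscripts when $p$ or $q$ is varied at fixed $s$ and $g$. For the unnormalized coherent vectors $|v)=e^{v\cdot\hat a^\dagger}\ket{\mathrm{vac}}$, Eq.~\eqref{eq:channel} gives
\begin{multline}
(u|\,\Phi_{p,q}\big[\,|v)(v'|\,\big]\,|u')\\
=g^{-d}\exp\!\big[p\,v\cdot\bar v'+s(\bar u\cdot v+u'\cdot\bar v')+q\,\bar u\cdot u'\big].\label{eq:gen}
\end{multline}
This function generates all Fock matrix elements of the map. When $pq=s^2$, its exponent factorizes as $(\sqrt p\,v+\sqrt q\,u')\cdot(\sqrt p\,\bar v'+\sqrt q\,\bar u)$. The Gaussian integral $\int d^{2d}\zeta\,e^{-|\zeta|^2+\bar\zeta\cdot v+\zeta\cdot u}=\pi^de^{u\cdot v}$ then shows that
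\begin{multline}
\Phi_{p,q}(X)=\int\frac{d^{2d}\zeta}{(\pi g)^d}\,e^{-|\zeta|^2}\,(\sqrt p\,\zeta|X|\sqrt p\,\zeta)\\
\times|\sqrt q\,\zeta)(\sqrt q\,\zeta|\qquad(pq=s^2).\label{eq:eb}
\end{multline}
This is a measure-and-prepare map. We call such maps EB whether or not they preserve the trace. Composing an EB map with a completely positive (CP) map gives an EB map, and the tensor product of an EB map and a CP map has only separable outputs.

For comparison, we recall why the Gaussian limit of Ref.~\cite{fz} applies to any number of modes. An arm can also be viewed as adding $x$ photons of classical noise per mode before a pure loss $\eta$. The noise changes the covariance matrix $\Gamma$ of the source, in vacuum units, to $\Gamma+2(x_AI\oplus x_BI)$. This describes a separable state at $(x_A,x_B)=(1,0)$ and $(0,1)$, where one arm is EB. A Gaussian state is separable exactly when its covariance matrix dominates that of a product state~\cite{ww}, and this condition is preserved by convex combinations and by further noise. The output is thus separable whenever $x_A+x_B\ge1$. This covers classically pumped, unheralded down-conversion at any brightness and in any encoding dimension, with any receivers.

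To prove (i), consider an arm with budget $k$. Let $\cP(X)=\Pi X\Pi$, where $\Pi$ projects onto at most $k$ photons, and define for $0<y\le1$
\begin{equation}
\cA(y)=
\begin{cases}
\cP\,\Phi_{p,\,yq/r}&\text{(budget at the receiver)},\\
\Phi_{yp/r,\,q}\,\cP&\text{(budget at the center)}.
\end{cases}
\end{equation}
The physical map is $\cA(r)$. This family has two properties.

(a) It is a polynomial in $y$ of degree at most $k$ with CP coefficients. This follows by expanding Eq.~\eqref{eq:channel}, since $\cP\,\cU^j=0$ and $\cD^j\cP=0$ for $j>k$.

(b) Its value and all its derivatives at $y=1$ are EB. At $y=1$ the two parameters have product $s^2$, so Eq.~\eqref{eq:eb} applies. The integral converges in trace norm: the truncated side contributes a polynomial in $\zeta$ and $\bar\zeta$, and the other side grows at most as $e^{p|\zeta|^2}$ or $e^{q|\zeta|^2}$ with the physical $p,q<1$. The $j$th derivative at $y=1$ is $(q/r)^j\cP\,\cU^j\cA(1)$ in the first case and $(p/r)^j\cA(1)\cD^j\cP$ in the second, and both are EB.

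Now let $\cA$ and $\cB$ be any two families with properties (a) and (b), of degrees at most $k\ge0$ and $l\ge0$. We claim that $\cA(y)\otimes\cB(z)$ has only separable outputs for all $y,z\in(0,1]$ with $y^k+z^l\ge1$. We use induction on $\min(k,l)$. If this minimum is zero, one family is constant, and hence EB by (b). Otherwise we use the identity
\begin{align}
\cA(y)\otimes\cB(z)={}&\cA(1)\otimes\big[\cB(z)-z^l\cB(1)\big]\nonumber\\
&+\big[\cA(y)-y^k\cA(1)\big]\otimes\cB(1)\nonumber\\
&+(y^k+z^l-1)\,\cA(1)\otimes\cB(1)\nonumber\\
&+\int_y^1\!d\tilde y\int_z^1\!d\tilde z\;\cA'(\tilde y)\otimes\cB'(\tilde z),\label{eq:identity}
\end{align}
which is verified by writing the integral as $[\cA(1)-\cA(y)]\otimes[\cB(1)-\cB(z)]$. By (a), $\cA(y)=\sum_{j\le k}y^j\cA_j$ with CP maps $\cA_j$. Hence $\cA(y)-y^k\cA(1)=\sum_{j\le k}(y^j-y^k)\cA_j$ is CP, and the same holds for the bracket containing $\cB$. Each of the first three terms is therefore a product of an EB map and a CP map. The derivatives $\cA'$ and $\cB'$ have properties (a) and (b) with degrees $k-1$ and $l-1$, and throughout the range of integration
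\begin{equation}
\tilde y^{\,k-1}+\tilde z^{\,l-1}\ge y^k+z^l\ge1 .
\end{equation}
By the induction hypothesis, the integrand has only separable outputs. Separable operators form a closed convex cone, which proves the claim. Setting $y=r_A$ and $z=r_B$ shows that every kept block is separable. Independent separable blocks give no key~\cite{curty}, and (i) follows.

We next construct the source for (ii), describing Alice's arm; Bob's is the same with $l$ in place of $k$. A block consists of an early and a late frame. Each frame has $M$ time bins, and each bin has $k$ modes, for example $k$ frequency slots. A bin is \textit{filled} if each of its modes holds one photon. Let $\ket m$ be the normalized equal superposition of the $\binom Mm$ states of a frame with $m$ bins filled and the others empty. Thus $\ket 1$ is a $k$-photon energy-time entangled state, in which the photons are simultaneous and their common time is uncertain. For an integer $1\le N\le M$, the center emits
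\begin{equation}
\ket{\Psi_N}=\frac{1}{\sqrt{N+1}}\sum_{m=0}^N\ket{m,N-m}_A\ket{m,N-m}_B,\label{eq:source}
\end{equation}
where the two entries refer to the two frames. Each receiver projects onto the qubit spanned by $\ket\E=\ket{1,0}$ and $\ket\La=\ket{0,1}$, and discards the block if the projection fails. Three known ideas enter this design. Entangled light can be distinguished from background that is spread over many modes~\cite{jackson,lloyd}, and a strongly entangled group of particles behaves as a single boson~\cite{law}. Equation~\eqref{eq:source} is the $N$-pair state of down-conversion~\cite{simon} with each photon replaced by such a group.

The received state can be calculated exactly. For one mode, Eq.~\eqref{eq:gen} gives the following weights, each multiplied by $1/g$. The populations $0\to0$, $0\to1$, $1\to0$ and $1\to1$ have weights $1$, $q$, $p$ and $s^2+pq$, and the coherence between zero and one photon has weight $s$. All other elements within zero and one photon vanish. For empty and filled bins these weights are raised to the power $k$. With $\gamma=g^{-Mk}$, a frame then obeys
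\begin{align}
\bra0\Phi(\ket m\bra m)\ket0&=\gamma\,p^{km},\nonumber\\
\bra1\Phi(\ket m\bra{m-1})\ket0&=\gamma\,s^kp^{k(m-1)}\sqrt{c(m)},\label{eq:frame}\\
\bra1\Phi(\ket m\bra m)\ket1&=\gamma\,s^{2k}p^{k(m-1)}\,w(m),\nonumber
\end{align}
where
\begin{align}
c(m)&=m(M-m+1)/M,\nonumber\\
w(m)&=\Big(1-\frac mM\Big)(m+r^k)+\frac mM(1+r)^k.\label{eq:cw}
\end{align}
In the first line of Eq.~\eqref{eq:frame}, all $m$ bins are emptied. In the second, the two input configurations differ only in the bin that is filled at the output. There are $m\binom Mm$ such terms, each of weight $s^kp^{k(m-1)}$, and the normalization is $[M\binom Mm\binom M{m-1}]^{-1/2}$. In the third line the normalization is $[M\binom Mm]^{-1}$. If the two output bins coincide, so do the two input configurations. For each configuration, this gives $m$ terms of weight $(s^2+pq)^kp^{k(m-1)}$ and $M-m$ terms of weight $q^kp^{km}$. If the output bins differ, the input configurations differ by moving one filled bin between those two positions. For each configuration, this gives $m(M-m)$ terms of weight $s^{2k}p^{k(m-1)}$. Adding the three contributions and using $pq=rs^2$ gives $w(m)$.

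The channel preserves the difference in photon number between ket and bra in each frame. Equation~\eqref{eq:frame} and its adjoint therefore contain all the elements we need, and the unnormalized state of the two qubits is
\begin{align}
\rho=\frac{\xi_A\xi_B}{N+1}\Big[&W_+\big(\ket{\E\E}\bra{\E\E}+\ket{\La\La}\bra{\La\La}\big)\nonumber\\
{}+{}&W_-\big(\ket{\E\La}\bra{\E\La}+\ket{\La\E}\bra{\La\E}\big)\nonumber\\
{}+{}&C\big(\ket{\E\E}\bra{\La\La}+\ket{\La\La}\bra{\E\E}\big)\Big].\label{eq:rho}
\end{align}
Here $\xi=\gamma^2s^{2k}p^{k(N-1)}>0$ is evaluated for each arm, and
\begin{align}
W_+&=\sum_{m=0}^Nw_A(m)\,w_B(m),\nonumber\\
W_-&=\sum_{m=0}^Nw_A(m)\,w_B(N-m),\\
C&=\sum_{m=1}^Nc(m)\,c(N+1-m).\nonumber
\end{align}
The partial transpose of $\rho$ has a negative eigenvalue exactly when $C>W_-$. As $M\to\infty$ at fixed $N$, we have $c(m)\to m$, $w_A(m)\to m+r_A^k$ and $w_B(m)\to m+r_B^l$, so that
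\begin{equation}
\frac{C-W_-}{N+1}\longrightarrow\frac N2\big(1-r_A^k-r_B^l\big)-r_A^kr_B^l .\label{eq:limit}
\end{equation}
If Eq.~\eqref{eq:law} holds, the limit is positive for any $N>2r_A^kr_B^l/(1-r_A^k-r_B^l)$. The state $\rho$ is then entangled for all sufficiently large finite $M$. Every entangled two-qubit state is distillable by local quantum operations and public communication~\cite{horodecki}, and so gives a positive key rate; Ref.~\cite{shi} provides a protocol that needs only two qubits per party. This proves the first part of (ii).

For the second part, the center emits $(\ket{\E\La}-\ket{\La\E})/\sqrt2$, which contains exactly $k$ and $l$ photons. Write $\ket{\tilde m}=\ket{m,N-m}$ and consider the swap operator
\begin{equation}
F=\sum_{m,m'=0}^N\ket{\tilde m}\bra{\tilde m'}_A\otimes\ket{\tilde m'}\bra{\tilde m}_B .
\end{equation}
Its mean in a pure product state is a squared modulus, so a negative mean proves entanglement. Equation~\eqref{eq:gen} is invariant under the exchange of $(v,\bar v',p)$ with $(\bar u,u',q)$. Hence Eq.~\eqref{eq:frame} remains true with input and output exchanged and $p$ replaced by $q$, while $r$ is unchanged. Let $\xi'$ denote $\xi$ after this replacement. The two diagonal terms of the input together contribute $\xi_A'\xi_B'W_-$ to the mean of $F$, and the two cross terms contribute $-\xi_A'\xi_B'C$. The sum is negative for the same $N$ and $M$ as before, which completes the proof of (ii). For this second source we claim only entanglement, and not key, over the full region~\eqref{eq:law}.

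We now turn to Franson interference and QKD. Take $N=1$, so that the center emits $(\ket{\E\E}+\ket{\La\La})/\sqrt2$. Then $C=1$, $w(0)=r^k$ and $w(1)=1+r^k+\delta$, where
\begin{equation}
\delta=\big[(1+r)^k-1-r^k\big]/M\ge0 .
\end{equation}
If Alice and Bob project onto equal superpositions of $\ket\E$ and $\ket\La$ with phases $\alpha$ and $\beta$, Eq.~\eqref{eq:rho} gives the fringe $1+V\cos(\alpha+\beta)$ with $V=C/(W_++W_-)$, that is,
\begin{equation}
V=\frac{1}{(1+2r_A^k+\delta_A)(1+2r_B^l+\delta_B)} .\label{eq:V}
\end{equation}
An ordinary photon pair is the case $k=l=1$, for which $\delta=0$. The QBER is $e_X=(1-V)/2$ in the phase basis and $e_Z=[1-(1+\delta_A)(1+\delta_B)V]/2\le e_X$ in the time basis. The projection onto the qubit precedes the choice of basis, so the standard security proof against general attacks applies~\cite{sp}. Asymptotically, it gives
\begin{equation}
1-h(e_X)-h(e_Z)\ \ge\ 1-2h\Big(\frac{1-V}{2}\Big)\label{eq:key}
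\end{equation}
secret bits per sifted event, where $h$ is the binary entropy. For $r_A,r_B<1$, taking first $k$ and $l$ and then $M$ large brings both $V$ and this secret fraction arbitrarily close to one. The acceptance probability $\xi_A\xi_B/V$ remains positive, which proves (iii).

\begin{table*}
\caption{Noise limits for two equal 20-km arms with $\eta=0.4$ and ideal devices. The classical power is proportional to $n$. The last column gives the noise at which Eq.~\eqref{eq:V}, in the limit of large $M$, equals the visibility reported in Ref.~\cite{fan}. All entries are evaluated from the closed formulas in the text.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Scheme & Exact condition & Limit on $n$ & Relative classical power & $n$ at $V=82.01\%$\\
\hline
Gaussian source, any receivers~\cite{fz} & $x<1/2$ & 0.200 & 1 & --\\
$k=l=1$ (region reached in Ref.~\cite{ft}) & $r<1/2$ & 0.239 & 1.19 & 0.033\\
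$k=l=2$ & $r<2^{-1/2}$ & 0.311 & 1.55 & 0.126\\
$k=l=3$ & $r<2^{-1/3}$ & 0.338 & 1.69 & 0.189\\
$k=l=5$ & $r<2^{-1/5}$ & 0.362 & 1.81 & 0.258\\
Unlimited budgets & $r<1$ & 0.400 & 2 & 0.400\\
\end{tabular}
\end{ruledtabular}
\label{tab:limits}
\end{table*}

Table~\ref{tab:limits} applies these results to a 40-km link with a loss of 0.2 dB/km. At the noise that reduces an ideal pair to $V=82.01\%$, the choice $k=l=2$ and $M=16$ gives $V=97.65\%$. The bound~\eqref{eq:key} then rises from 0.13 to more than 0.81. With $k=l=5$ and large $M$, a visibility of 82.01\% is retained at a noise level where twofold coincidences from every source are separable. A much smaller example already passes the earlier limits. For $n=0.24$ we have $x=0.6$ and $r=0.504$, beyond both the Gaussian region and that of Ref.~\cite{ft}. The four-photon state with $k=l=M=2$ and $N=1$ uses eight modes per arm and gives $W_-=2r^2(1+r+r^2)=0.893<C=1$. It thus delivers an entangled qubit pair, with probability $5.9\times10^{-4}$ per block.

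To estimate the corresponding powers, let each end launch a power $P$, and let the fiber scatter $\kappa$ photons per mode per unit power and length. Adding forward and backward scattering in an arm of length $L_0$ gives
\begin{equation}
n=\kappa PL_0\Big[\eta^2+\frac{1-\eta^2}{2\ln(1/\eta)}\Big].
\end{equation}
We assume $\kappa=0.1\ \mathrm{W^{-1}km^{-1}}$, or about $3\times10^{-9}\ \mathrm{km^{-1}nm^{-1}}$, which is the order of magnitude for standard fiber at C-band~\cite{eraerds}. The limits are then about 22 dBm for Gaussian sources, 24 dBm for $k=l=2$, and 25 dBm for unlimited budgets. These estimates neglect other fiber nonlinearities and all device imperfections. The experiment of Ref.~\cite{fan}, with a received power of $-24$ dBm and a visibility below 90\% even without traffic, operated far from them.

The projective receiver requires all unused bins to be empty, which costs the factor $g^{-2Mk}$ in $\xi$. This requirement can be dropped. Let $G=M^{-1/2}\sum_t\prod_{j=1}^k\hat a_{tj}$, where $t$ labels the bins of a frame and $j$ the modes of a bin, and put $H=G_\E^\dagger G_\E+G_\La^\dagger G_\La$. The receiver applies the contraction
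\begin{equation}
K=\sqrt\epsilon\,\big(\ket\E\otimes G_\E+\ket\La\otimes G_\La\big)(1+\epsilon H)^{-1/2},
\end{equation}
keeps the new qubit, and discards the remaining light. All photon-number moments of the received state are finite, so the last factor can be replaced by one as $\epsilon\to0$. In the Heisenberg picture, the channel maps $\hat a$ to $\sqrt\eta\,\hat a$ and $\hat a^\dagger\hat a$ to $\eta\,\hat a^\dagger\hat a+n$ in each mode. It follows that $\operatorname{tr}[G\,\Phi(\ket m\bra{m-1})]=\eta^{k/2}\sqrt{c(m)}$ and
\begin{multline}
M\operatorname{tr}[G^\dagger G\,\Phi(\ket m\bra m)]=m(M-m)\eta^k\\
+m(\eta+n)^k+(M-m)n^k .
\end{multline}
Together with trace preservation, these are the values in Eq.~\eqref{eq:frame} with $\gamma=p=1$, $s=\sqrt\eta$ and $r$ replaced by $x$. To leading order in $\epsilon$, the qubits are therefore described by Eq.~\eqref{eq:rho} with $\xi=\epsilon\eta^k$ and $x$ in place of $r$. This receiver reaches the region $x_A^k+x_B^l<1$ and also achieves (iii). For $k=2$, $G$ is the operator to which narrowband sum-frequency generation couples~\cite{jackson,dayan}. The converted photon can be analyzed in an asymmetrical Mach-Zehnder interferometer with a delay of one frame. The $N=1$ source could in principle be made by down-converting each photon of a time-bin pair again, as has been done for one photon of a pair~\cite{shalm}. Both nonlinear steps are very inefficient at present, and multiphoton coincidences are rarer than twofold ones. The improvement shown here is thus in tolerable noise, and we claim no increase in bits per second at low classical power.

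In conclusion, we have determined how much Raman noise a link with a central source can tolerate in the thermal-loss model. With at most $k$ and $l$ received photons, entanglement and secret key are available exactly when $r_A^k+r_B^l<1$. No choice of source or encoding dimension takes twofold coincidences beyond $r_A+r_B=1$, and for equal arms at least one receiver must accept more than $\ln2/\ln(1/r)$ photons. Multiphoton energy-time entanglement attains the limit for every budget. As the budget grows, it supports BBM92 up to the point where one arm alone breaks entanglement, which for equal arms is twice the classical power allowed by any Gaussian source. The largest key rate per mode in this region remains open.

\begin{thebibliography}{99}
\bibitem{townsend} P. D. Townsend, Electron. Lett. \textbf{33}, 188 (1997).
\bibitem{eraerds} P. Eraerds, N. Walenta, M. Legr\'e, N. Gisin, and H. Zbinden, New J. Phys. \textbf{12}, 063027 (2010).
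\bibitem{fan} Y.-R. Fan \textit{et al.}, Phys. Rev. A \textbf{108}, L020601 (2023). The figures quoted here are those of the preprint, arXiv:2305.18696.
\bibitem{franson} J. D. Franson, Phys. Rev. Lett. \textbf{62}, 2205 (1989).
\bibitem{bbm} C. H. Bennett, G. Brassard, and N. D. Mermin, Phys. Rev. Lett. \textbf{68}, 557 (1992).
\bibitem{talcott} G. M. Talcott \textit{et al.}, arXiv:2602.00253.
\bibitem{luo} Y. Luo \textit{et al.}, arXiv:2607.25331.
\bibitem{ribezzo} D. Ribezzo, G. Guarda, A. Zavatta, and D. Bacco, arXiv:2610.38645.
\bibitem{sun} S. Sun, D. Bhatti, and D. Elkouss, arXiv:2611.37185.
\bibitem{shi} Z. Shi, X. Ling, Q. Gu, Z. Du, and X. Ma, arXiv:2612.15380.
\bibitem{curty} M. Curty, M. Lewenstein, and N. L\"utkenhaus, Phys. Rev. Lett. \textbf{92}, 217903 (2004).
\bibitem{fz} S. N. Filippov and M. Ziman, Phys. Rev. A \textbf{90}, 010301(R) (2014).
\bibitem{sabapathy} K. K. Sabapathy, J. S. Ivan, and R. Simon, Phys. Rev. Lett. \textbf{107}, 130501 (2011).
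\bibitem{ft} S. Filippov and A. Termanova, Entropy \textbf{25}, 75 (2023); arXiv:2212.14745. Their condition is $\eta_A\mu_B^2+\eta_B\mu_A^2<(\eta_A+\eta_B)(1+\eta_A\eta_B)/4$ with $\mu=n+(1-\eta)/2$. Since $\mu^2=(1-\eta)^2/4+\eta r$, it is equivalent to $r_A+r_B<1$.
\bibitem{holevo} A. S. Holevo, Probl. Inf. Transm. \textbf{44}, 171 (2008).
\bibitem{mele} F. A. Mele, L. Lami, and V. Giovannetti, Nat. Photonics \textbf{19}, 329 (2025).
\bibitem{mhrw} A. M\"uller-Hermes, D. Reeb, and M. M. Wolf, J. Math. Phys. \textbf{57}, 015202 (2016).
\bibitem{ivan} J. S. Ivan, K. K. Sabapathy, and R. Simon, Phys. Rev. A \textbf{84}, 042311 (2011).
\bibitem{ww} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. \textbf{86}, 3658 (2001).
\bibitem{jackson} \textit{Optical communication noise rejection using correlated photons}, arXiv:physics/0304105.
\bibitem{lloyd} S. Lloyd, Science \textbf{321}, 1463 (2008).
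\bibitem{law} C. K. Law, Phys. Rev. A \textbf{71}, 034306 (2005).
\bibitem{simon} C. Simon and D. Bouwmeester, Phys. Rev. Lett. \textbf{91}, 053601 (2003).
\bibitem{horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. \textbf{78}, 574 (1997).
\bibitem{sp} P. W. Shor and J. Preskill, Phys. Rev. Lett. \textbf{85}, 441 (2000).
\bibitem{dayan} B. Dayan, A. Pe'er, A. A. Friesem, and Y. Silberberg, Phys. Rev. Lett. \textbf{94}, 043602 (2005).
\bibitem{shalm} L. K. Shalm, D. R. Hamel, Z. Yan, C. Simon, K. J. Resch, and T. Jennewein, Nat. Phys. \textbf{9}, 19 (2013).
\end{thebibliography}

\end{document}
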